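# Optimal Relaying Matrices in Cooperative Cognitive Networks: A Short Proof by the Cauchy–Schwarz Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper revisits a network in which cognitive base stations (CBSs) amplify and forward the signal of a primary user (PU) while serving their own cognitive users (CUs). Zheng, Song, Wong and Ottersten showed that, when the total CBS power is minimized under rate constraints, each relaying matrix is a matched filter followed by a beamformer in the span of the forward channels. The existing proofs use either Lagrange multipliers or a four-block decomposition of the relaying matrix. We give a proof that needs only the projection of one vector and the Cauchy–Schwarz inequality. The two factors of the optimal matrix arise from the equality cases of these two steps. The proof applies to every optimal solution, for arbitrary channels and any numbers of CBSs and antennas.

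# I. Introduction

A cognitive system can earn access to licensed spectrum by relaying the traffic of the primary system. Amplify-and-forward (AF) relaying suits this purpose because it requires only linear processing. With $N$ antennas, however, each relay has an $N\times N$ matrix to design, and this matrix affects the useful signal, the forwarded noise and the interference at once. Results that reduce the matrix to a vector are therefore the starting point for efficient algorithms.

Such results are well established for links with a single destination. In [2], the optimal matrix of a single relay was shown to have rank one by deriving an attainable bound on the signal-to-noise ratio. Several multi-antenna relays were treated in [3]. The cognitive network, in which the relays must also protect their own users, was studied in [1]. There, the optimal structure was derived from the Karush–Kuhn–Tucker (KKT) conditions and the matrix inversion lemma, and it underlies both of the proposed optimal algorithms.

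A more elementary approach removes the parts of a design that only waste power. It was applied to beamforming vectors in the interference channel in [4]. In [5], the matrix of a two-way relay was split into four blocks, three of which vanish at the optimum. In [6], the same decomposition gave the structure of [1] in a rate maximization problem with one CBS and one CU. A one-sided splitting is used in [7, Lemma 1]. The argument of [5], [6] carries over to several CBSs, and it is the simplest earlier proof known to us.

## A. Our Aims and Contributions

Our aim is to prove [1, Theorem 1] in full with as little machinery as possible. The theorem belongs to [1], and the idea of comparing a design with a less wasteful one is taken from [4]–[6]. Our contribution is a simpler way of carrying out the comparison:

- We work with a single vector, the output of the relay in response to the primary signal. No multipliers, changes of basis or matrix blocks are introduced.
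- The transmit and receive structures are read off together from one chain of two inequalities.

## B. Notations

Bold lowercase letters are column vectors and bold uppercase letters are matrices, all complex. We write $(\cdot)^\dagger$ for the conjugate transpose, and $\|\cdot\|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix.

# II. Network Model and Problem Formulation

## A. The Primary and Cognitive System

We adopt the model of [1]. A primary base station (PBS) serves one PU with the help of $M$ CBSs. Each $\mathsf{CBS}_j$ has $N$ antennas and its own user $\mathsf{CU}_j$, and all users have one antenna. The symbols are as follows:

| | |
|---|---|
| $\mathbf g_j$ | the effective $N\times1$ channel from the PBS to $\mathsf{CBS}_j$; |
| $\mathbf h_{j0}^\dagger,\ \mathbf h_{jm}^\dagger$ | the $1\times N$ channels from $\mathsf{CBS}_j$ to the PU and to $\mathsf{CU}_m$; |
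| $\mathbf A_j,\ \mathbf w_j$ | the $N\times N$ relaying matrix and the beamforming vector of $\mathsf{CBS}_j$; |
| $P_0>0$ | the power of the primary symbol $s_0$; |
| $N_{sj},\ N_2^p,\ N_m>0$ | the noise variances at each antenna of $\mathsf{CBS}_j$, at the PU and at $\mathsf{CU}_m$. |

In the first phase, $\mathsf{CBS}_j$ receives $\mathbf r_j=\mathbf g_js_0+\mathbf n_{sj}$, where $\mathbf n_{sj}$ is white noise. In the second phase, it transmits $\mathbf A_j\mathbf r_j+\mathbf w_js_j$, where $s_j$ is the unit-power symbol for $\mathsf{CU}_j$.

## B. Problem Formulation

The rate requirements translate into fixed targets $\gamma_0',\gamma_1,\dots,\gamma_M$ for the signal-to-interference-plus-noise ratios (SINRs). The power minimization problem [1, (7)] is

$$
\min_{\{\mathbf w_j,\mathbf A_j\}}\ \sum_{j=1}^M\Big(\|\mathbf w_j\|^2+P_0\|\mathbf A_j\mathbf g_j\|^2+N_{sj}\|\mathbf A_j\|^2\Big) \tag{1a}
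$$

subject to

$$
\frac{\big|\sum_{j}\mathbf h_{j0}^\dagger\mathbf A_j\mathbf g_j\big|^2}{\sum_{j}|\mathbf h_{j0}^\dagger\mathbf w_j|^2+\sum_{j}N_{sj}\|\mathbf h_{j0}^\dagger\mathbf A_j\|^2+N_2^p}\ge\gamma_0', \tag{1b}
$$

$$
\frac{|\mathbf h_{mm}^\dagger\mathbf w_m|^2}{\sum_{j\ne m}|\mathbf h_{jm}^\dagger\mathbf w_j|^2+P_0\sum_{j}|\mathbf h_{jm}^\dagger\mathbf A_j\mathbf g_j|^2+\sum_{j}N_{sj}\|\mathbf h_{jm}^\dagger\mathbf A_j\|^2+N_m}\ge\gamma_m,\quad\forall m. \tag{1c}
$$

The feasible set is closed, and the objective is continuous with bounded sublevel sets. Hence an optimal solution exists whenever (1) is feasible.

# III. Structure of the Relaying Matrices

## A. Optimal Structure of $\{\mathbf A_m\}$

**Theorem 1** ([1, Theorem 1]) *Let $\mathbf H_m\triangleq[\mathbf h_{m0}\ \mathbf h_{m1}\cdots\mathbf h_{mM}]$. For every optimal solution of (1), there are vectors $\mathbf a_m\in\mathbb C^{M+1}$ such that*

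$$
\mathbf A_m=\mathbf H_m\mathbf a_m\mathbf g_m^\dagger,\quad\forall m. \tag{2}
$$

*Proof:* The complete argument is given in Appendix I. □

## B. Physical Insights

The users receive the primary signal from $\mathsf{CBS}_m$ only through the vector $\mathbf A_m\mathbf g_m$, and they observe only the part of it that lies in the span of their channels. Transmitting any other part wastes power, which explains the factor $\mathbf H_m\mathbf a_m$. Once the observed part is fixed, the Cauchy–Schwarz inequality bounds from below both the relay power and the noise forwarded to each user. The matched filter $\mathbf g_m^\dagger$ attains all of these bounds simultaneously. There is thus no tradeoff between the users at this stage, and no multipliers are needed to weigh one against another.

The proof preserves each complex gain $\mathbf h_{jm}^\dagger\mathbf A_j\mathbf g_j$, including its phase. It therefore holds unchanged if the copies of $s_0$ add coherently at the CUs, that is, if $\sum_j|\mathbf h_{jm}^\dagger\mathbf A_j\mathbf g_j|^2$ in (1c) is replaced by $|\sum_j\mathbf h_{jm}^\dagger\mathbf A_j\mathbf g_j|^2$.

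# IV. Comparisons With the Earlier Proofs

## A. The KKT Proof

The proof in [1, Appendix I] relies on the existence of $M+1$ Lagrange multipliers. It differentiates the Lagrangian with respect to a complex matrix, rearranges the resulting equation, and applies the matrix inversion lemma on both sides. None of these steps is needed here. That calculation also expresses the beam direction in terms of the multipliers. This expression is not part of the theorem, and we do not rederive it.

## B. The Block Decomposition Proof

Written out for (1), with the CBS index omitted, the method of [5, Appendix I] and [6, Appendix A] runs as follows. Choose an orthonormal basis $\mathbf U$ of the column space of $\mathbf H$, put $\mathbf e=\mathbf g/\|\mathbf g\|$, complete both to unitary matrices, and write

$$
\mathbf A=[\mathbf U\ \ \mathbf U_\perp]\begin{bmatrix}\mathbf b&\mathbf C\\ \mathbf d&\mathbf E\end{bmatrix}[\mathbf e\ \ \mathbf V]^\dagger .
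$$

Next, for each column $\mathbf h$ of $\mathbf H$, expand the four kinds of terms in (1):

$$
\begin{aligned}
\mathbf h^\dagger\mathbf A\mathbf g&=\|\mathbf g\|\,\mathbf h^\dagger\mathbf U\mathbf b, &
\|\mathbf h^\dagger\mathbf A\|^2&=|\mathbf h^\dagger\mathbf U\mathbf b|^2+\|\mathbf h^\dagger\mathbf U\mathbf C\|^2,\\
\|\mathbf A\mathbf g\|^2&=\|\mathbf g\|^2(\|\mathbf b\|^2+\|\mathbf d\|^2), &
\|\mathbf A\|^2&=\|\mathbf b\|^2+\|\mathbf C\|^2+\|\mathbf d\|^2+\|\mathbf E\|^2.
\end{aligned}
$$

Finally, inspect where $\mathbf C$, $\mathbf d$ and $\mathbf E$ occur, and conclude that each vanishes.

Our comparison matrix equals the surviving term $\mathbf U\mathbf b\mathbf e^\dagger$, so the two proofs rest on the same exchange. The saving lies in its construction and verification. We obtain this matrix directly from the vector $\mathbf A\mathbf e$ and never describe the discarded part of $\mathbf A$. This removes the orthonormal basis, the two completions, the three auxiliary blocks and the expansions above.

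# V. Conclusion

We gave a short, self-contained proof of the optimal relaying structure of [1]. The transmit beamformer lies in the span of the forward channels because a projection must preserve length at the optimum. The receive filter is matched because the Cauchy–Schwarz inequality must be tight there.

# Appendix I. Proof of Theorem 1

Fix an optimal solution and an index $m$, and write $\mathbf A,\mathbf g,\mathbf H$ for $\mathbf A_m,\mathbf g_m,\mathbf H_m$. We keep all other variables fixed. If $\mathbf g=\mathbf 0$, a nonzero $\mathbf A$ only forwards noise and costs power, so $\mathbf A=\mathbf 0$ and (2) holds.

Otherwise, put $\mathbf e=\mathbf g/\|\mathbf g\|$. Let $\mathbf u$ be the orthogonal projection of $\mathbf A\mathbf e$ onto the column space of $\mathbf H$, and let $\mathbf B=\mathbf u\mathbf e^\dagger$. Every column $\mathbf h$ of $\mathbf H$ satisfies $\mathbf h^\dagger\mathbf u=\mathbf h^\dagger\mathbf A\mathbf e$. Together with the Cauchy–Schwarz inequality, this gives

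$$
\mathbf h^\dagger\mathbf B\mathbf g=\mathbf h^\dagger\mathbf A\mathbf g,\qquad
\|\mathbf h^\dagger\mathbf B\|=|\mathbf h^\dagger\mathbf A\mathbf e|\le\|\mathbf h^\dagger\mathbf A\|. \tag{3}
$$

Replacing $\mathbf A$ by $\mathbf B$ thus changes no numerator and increases no denominator in (1b) and (1c), so it preserves feasibility.

In (1a), this replacement turns $P_0\|\mathbf g\|^2\|\mathbf A\mathbf e\|^2+N_{sm}\|\mathbf A\|^2$ into $P_0\|\mathbf g\|^2\|\mathbf u\|^2+N_{sm}\|\mathbf u\|^2$. Since $\mathbf u$ is a projection of $\mathbf A\mathbf e$, and by the Cauchy–Schwarz inequality for each row of $\mathbf A$,

$$
\|\mathbf u\|\le\|\mathbf A\mathbf e\|\le\|\mathbf A\|. \tag{4}
$$

As $N_{sm}>0$, optimality forces equality throughout (4). The first equality means that $\mathbf A\mathbf e=\mathbf u$. The second means that every row of $\mathbf A$ is a multiple of $\mathbf e^\dagger$, that is, $\mathbf A=\mathbf A\mathbf e\mathbf e^\dagger$. Hence $\mathbf A=\mathbf u\mathbf e^\dagger$, and writing $\mathbf u/\|\mathbf g\|=\mathbf H\mathbf a_m$ gives (2). □
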